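\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\GamL}{\operatorname{\Gamma L}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\bigskip\noindent\framebox{\textbf{#1}}\par\nopagebreak\bigskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\title{Certifying modular Galois representations\\ with pairs of roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mascot gave a sufficient condition for a tower of number fields to come from a Galois representation onto $\GL_2(\F_\ell)$ modulo its scalars of odd order. It presupposes that the projective Galois group has been certified, by a resolvent of degree about $\ell^4/24$, and it carries an extra hypothesis when $\ell\equiv1\bmod 8$. We remove both assumptions and obtain a necessary and sufficient condition, over any field of characteristic not $2$. Over $\Q$, we then give an exact test for polynomials of degree $d$ whose cost is essentially cubic in $d$, with no hypothesis on the image or the determinant. Finally, in the surjective case we construct certificates that can be checked in time $d^{2+\varepsilon}$, which is almost the time needed to read the polynomial.
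\end{abstract}

Section \ref{intro} recalls the certification problem and describes our results. Section \ref{pairing} shows that linearity can be detected on pairs of vectors. The three main theorems are stated and proved in section \ref{certif}, and section \ref{appl} explains what they change for modular forms.

\section{Introduction}\label{intro}

Let $f$ be a newform of level $N$ and weight at least $2$, and let $\mathfrak l$ be a prime of its Hecke field, with residue field $\F_q$ of characteristic $\ell$. Deligne attached to these data a representation
\[ \rho_{f,\mathfrak l}\colon\Gal(\overline\Q/\Q)\longrightarrow\GL_2(\F_q). \]
In practice, one computes it by approximating torsion points on a modular Jacobian and guessing the rational coefficients of a polynomial \cite{CE,M1}. The roots of this polynomial should correspond to the nonzero vectors of $\F_q^2$, taken modulo a group $S$ of scalars. The guess must then be proved. The expensive part is to show that Galois acts linearly on the roots. Once this is known, the representation can be identified by means of Serre's conjecture \cite{KW}, as in \cite{Bos,M2,M3}.

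For $q=\ell$, Mascot \cite{M2} proceeds in two stages. He first proves that a polynomial $F_0$ of degree $\ell+1$ has Galois group $\PGL_2(\F_\ell)$. As this group is $3$-transitive, he uses a resolvent on quadruples of roots, following Fieker and Kl\"uners \cite{FK}. This took up to four days for $\ell=31$ and dominated the computation. His main theorem \cite[theorem 7]{M2} then lifts the result along a tower of $r$ quadratic extensions, where $2^r$ exactly divides $\ell-1$. For $r\geqslant3$ it needs a further hypothesis, on the compositum of three conjugate fields, for which no cheap test was known \cite[remark 8]{M2}. The method was extended to higher level in \cite{M3}. Resolvents are still the usual tool; see \cite{Kb} for a recent example. Bruin \cite{Bru} has proposed instead to store the whole group scheme through its duality pairing, which for $\GL_2(\F_\ell)$ is an element of an algebra of dimension $\ell^4$.

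Our starting point is that the two stages are better done together. As soon as $S\neq\F_q^*$, the determinant of two vectors modulo $S$ characterises the group, projective part included. This leads to the following results.
\begin{itemize}
\item Theorem \ref{tower} replaces Mascot's criterion by a necessary and sufficient one, for all $r$ and over any field of characteristic not $2$. That $F_0$ has group $\PGL_2(\F_\ell)$ is now part of the conclusion. Corollary \ref{mascot} shows that his own theorem holds without its extra hypothesis, and with one factorisation modulo a prime in place of the resolvent.
\item Theorem \ref{algo} decides whether a proposed indexation of the roots is correct, whatever the image and the determinant. For a polynomial of degree $d$ with roots bounded by $R$, given modulo a small split prime, it takes $\widetilde O(d^3\log R)$ bit operations. If $S$ has bounded index, this is $\widetilde O(\ell^3\log R)$, whereas the resolvent alone fills about $\ell^8\log R$ bits.
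\item Theorem \ref{linear} provides, in the surjective case, certificates that can be checked in time almost linear in $d^2\log(R\Delta)$, where $\Delta$ is the root discriminant. The polynomial itself fills about $d^2\log R$ bits, so no method that reads it can lower the exponent $2$.
\end{itemize}
The last two results hold for every $q\geqslant4$. When $q$ is not prime they prove that the action is semilinear, and one Dirichlet character remains to be examined (remark \ref{semilinear}). Nothing depends on GRH or on the classification of finite simple groups.

\paragraph*{A word on notation}\mbox{}

Throughout, $q\geqslant4$ is a prime power, $S$ is a proper subgroup of $\F_q^*$, and
\[ C=\F_q^*/S,\quad m=\#C,\quad X=(\F_q^2-\{0\})/S,\quad d=\#X=m(q+1). \]
The determinant induces a \emph{pairing} $\pair{\cdot}{\cdot}\colon X\times X\to C\cup\{0\}$. Two points of $X$ are \emph{apart} if their pairing is nonzero, and \emph{collinear} otherwise. We write $\GamL_2(\F_q)=\GL_2(\F_q)\rtimes\operatorname{Aut}(\F_q)$; its quotient by $S$ acts faithfully on $X$. The \emph{norm} $\|P\|$ of a polynomial is the sum of the absolute values of its coefficients. The symbol $\widetilde O$ ignores logarithmic factors, and we freely use fast univariate multiplication, division, multipoint evaluation and interpolation \cite{GG}.

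\section{Detecting linearity on pairs}\label{pairing}

We rely on the following result of Carlitz and McConnel \cite{Car,McC}; see \cite{Len} for a short proof.

\begin{thm}\label{mcconnel}
Let $\phi\colon\F_q\to\F_q$ be such that $\frac{\phi(x)-\phi(y)}{x-y}$ lies in the proper subgroup $S$ for all $x\neq y$. Then $\phi(x)=a\tau(x)+b$ for some $a,b\in\F_q$ and $\tau\in\operatorname{Aut}(\F_q)$.
\end{thm}

The set $X$ with its pairing is known in combinatorics. It gives the Paley conference matrix when $m=2$, and more generally Reichard's Tatra schemes, whose isomorphisms are studied in \cite{MR}. The next proposition is a variant of these known results, with the weaker hypothesis that we will need.

\begin{pro}\label{rigid}
Let $\sigma$ be a permutation of $X$. Suppose that there is a map $\pi\colon C\to C$ such that $\pair{\sigma v}{\sigma w}=\pi(\pair vw)$ whenever both pairings are nonzero. Then $\sigma\in\GamL_2(\F_q)/S$.
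\end{pro}

\begin{proof}
Suppose that $v'=\lambda v$ but that $\sigma v$ and $\sigma v'$ are apart. For all but at most $3m$ points $w$, the point $w$ is apart from $v$ and $\sigma w$ is apart from $\sigma v$ and $\sigma v'$. The couple $(\pair{\sigma v}{\sigma w},\pair{\sigma v'}{\sigma w})$ is then one of the $(\pi(c),\pi(\lambda c))$, $c\in C$. Each couple in $C\times C$ leaves exactly $\#S$ possibilities for $\sigma w$. Hence $m(q-2)\leqslant m\,\#S=q-1$, which is false since $m\geqslant2$ and $q\geqslant4$. So $\sigma$ preserves collinearity, and $\pi$ is bijective.

Let $\Omega$ be the group of permutations of $X$ that preserve the pairing. It contains the image $\Sigma$ of $\SL_2(\F_q)$. We claim that $\Omega\subseteq\GamL_2(\F_q)/S$. Let $h\in\Omega$. After multiplying it by an element of $\Sigma$, we may assume that it fixes the classes of $(1,0)$ and $(0,1)$. It then permutes the points whose pairing with $(1,0)$ is $1$, so $h(x,1)=(\phi(x),1)$ for some $\phi$ with $\phi(0)=0$. As $\pair{(x,1)}{(y,1)}=x-y$, theorem \ref{mcconnel} gives $\phi(x)=a\tau(x)$, with $a\in S$ and $\tau(x)/x\in S$ for all $x\neq0$. The semilinear map $g(x,y)=(a\tau(x),\tau(y))$ therefore lies in $\Omega$, and $g^{-1}h$ fixes a point on every line. Thus $g^{-1}h$ sends each $v$ to a multiple of $v$, and pairing with a fixed point apart from $v$ shows that it fixes $v$. This proves the claim.

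Since $\Sigma$ is perfect and $\Omega/\Sigma$ is solvable, $\Sigma$ is characteristic in $\Omega$. Now $\sigma$ normalises $\Omega$, hence also $\Sigma$. Every automorphism of $\PSL_2(\F_q)$ is induced by $\GamL_2(\F_q)$, so we may assume that $\sigma$ acts trivially on $\Sigma$ modulo its centre. As $\Sigma$ is perfect, $\sigma$ then commutes with $\Sigma$. In particular $\sigma(1,0)$ is fixed by the upper unipotent matrices, so it equals $\lambda(1,0)$ for some $\lambda$. Since $\Sigma$ is transitive, $\sigma$ is the scalar $\lambda$.
\end{proof}

\section{Certification of the Galois action}\label{certif}

\subsection{A criterion for quadratic towers}

Let $\ell\geqslant5$ be a prime and let $2^r$ be the largest power of $2$ dividing $\ell-1$. For $0\leqslant i\leqslant r$, let $S_i$ be the subgroup of index $2^i$ of $\F_\ell^*$, and let $X_i=(\F_\ell^2-\{0\})/S_i$. The abelianisation of $\GL_2(\F_\ell)/S_i$ is the determinant, with values in the cyclic $2$-group $\F_\ell^*/S_{\min(i+1,r)}$. In particular, a subgroup that contains the image of $\SL_2(\F_\ell)$ and an element of nonsquare determinant is the whole group.

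Let $K$ be a field of characteristic not $2$, with absolute Galois group $G$. Let $\kappa_r/K$ be a cyclic extension of degree $2^r$, and let $\kappa_i$ be its subfield of degree $2^i$. We consider a tower of fields
\[ K\subset K_0\subset K_1\subset\dots\subset K_r, \]
where $K_0=K[x]/F_0(x)$ is separable of degree $\ell+1$ and $K_{i+1}=K_i(\sqrt{\delta_i})$ is quadratic over $K_i$. Let $L_i$ be the Galois closure of $K_i$, and let $Z_i$ be the set of $K$-embeddings of $K_i$ into a separable closure. We say that two elements of $Z_i$ are \emph{apart} if they differ on $K_0$. We will use two assertions.

\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} The degree $[L_0:K]$ is divisible by $\ell$.
\item\label{B2} For each $i<r$, there exist $z,z'\in Z_i$ which are apart and such that the compositum $M=z(K_i)z'(K_i)$ satisfies
\[ M\Big(\sqrt{z(\delta_i)z'(\delta_i)}\Big)=M\kappa_{i+1}\neq M. \]
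\end{enumerate}

\begin{thm}\label{tower}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The assertions \ref{B1} and \ref{B2} hold.
\item There exist a surjective representation $\rho\colon G\to\GL_2(\F_\ell)/S_r$ whose determinant cuts out $\kappa_r$, and bijections $Z_i\simeq X_i$, compatible as $i$ varies, under which $G$ acts through $\rho$.
\end{enumerate}
In this case $\Gal(L_i/K)\simeq\GL_2(\F_\ell)/S_i$ for all $0\leqslant i\leqslant r$, both as a permutation group and as an extension of $\PGL_2(\F_\ell)$.
\end{thm}

Over $\Q$, one proves \ref{B1} by finding a prime modulo which $F_0$ has an irreducible factor of degree $\ell$. If (ii) holds, these primes have density $1/\ell$. Assertion \ref{B2} concerns a field $M$ of expected degree $4^i\ell(\ell+1)$, which the method of \cite{M2} already has to handle.

For the proof, we choose a square root $y_z$ of $z(\delta_i)$ for each $z\in Z_i$, and we define signs by $\sigma(y_z)=\theta(\sigma,z)y_{\sigma z}$ for $\sigma\in G$. Then $Z_{i+1}$ is the set of couples $(z,\pm y_z)$. Assertion \ref{B2} says that, on the stabiliser of $(z,z')$, the character $\theta(\sigma,z)\theta(\sigma,z')$ is nontrivial and its kernel consists of the elements that fix $\kappa_{i+1}$.

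Assume (ii). Then \ref{B1} is clear. If $z,z'$ correspond to the standard basis, their stabiliser maps onto the group of matrices $\operatorname{diag}(a,b)$ with $a,b\in S_i$, modulo $S_r$. The two signs are the classes of $a$ and $b$ in $S_i/S_{i+1}$, so their product is the determinant modulo $S_{i+1}$. This gives \ref{B2}. We prove the converse in three steps.

\step{Step 1: The fields $K_0$ and $K_1$}

\begin{lem}\label{base}
Assume \ref{B1}, and \ref{B2} for $i=0$. There are compatible bijections $Z_0\simeq X_0$ and $Z_1\simeq X_1$ under which $G$ acts through a surjection $\rho_1\colon G\to\GL_2(\F_\ell)/S_1$, and $\det\rho_1$ modulo squares cuts out $\kappa_1$.
\end{lem}

\begin{proof}
By \ref{B1}, some element of $G$ acts on $Z_0$ as an $\ell$-cycle, so $G$ is $2$-transitive on $Z_0$. Write $\kappa_1=K(\gamma)$ with $\gamma^2\in K$, and $\sigma(\gamma)=\omega(\sigma)\gamma$. Let $G$ act on $\Q^{Z_0}$ by the orthogonal matrices $P_\sigma\colon e_z\mapsto\theta(\sigma,z)e_{\sigma z}$, so that $Z_1$ is the $G$-set $\{\pm e_z\}$.

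By \ref{B2}, the element $y_zy_{z'}\gamma$ is fixed by the stabiliser of $(z,z')$ for one couple. Transporting it by $G$ gives an equivariant family $H_{z,z'}y_zy_{z'}\gamma$, indexed by all the couples of distinct points, with $H_{z,z'}=\pm1$. Set $H_{z,z}=0$. Equivariance means that
\begin{equation}\label{conf} P_\sigma HP_\sigma^{-1}=\omega(\sigma)H. \end{equation}
The transpose $H^t$ satisfies \eqref{conf} too, so $H^t=\pm H$ by $2$-transitivity. The matrix $HH^t$ commutes with every $P_\sigma$. Each couple of distinct points is fixed by some $\sigma$ with $\theta(\sigma,z)\theta(\sigma,z')=-1$, so $HH^t$ is diagonal. In other words, the rows of $H$ are orthogonal.

Let $\sigma$ act as an $\ell$-cycle. After squaring it, we have $\omega(\sigma)=1$ and $P_\sigma^\ell=1$. We may therefore identify $Z_0$ with $\F_\ell\cup\{\infty\}$ and choose the $y_z$ so that $\sigma(y_x)=y_{x+1}$ and $\sigma(y_\infty)=y_\infty$. By \eqref{conf}, the entries $H_{x,\infty}$ and $H_{\infty,x}$ do not depend on $x\in\F_\ell$, and $H_{x,x'}=c(x-x')$ for some function $c$. Orthogonality gives
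\[ \sum_{x\in\F_\ell}c(x)c(x+b)=-1\qquad(b\neq0). \]
We now use a classical argument (compare \cite{Kel}). Let $\zeta$ be a complex primitive $\ell$-th root of unity and let $\hat c=\sum_xc(x)\zeta^x$. Then $|\hat c|^2=\ell$, and $\hat c^{\,2}=\pm\ell$ because $c$ is even or odd. As $\Q(\zeta)$ has only one quadratic subfield, $\hat c$ is the quadratic Gauss sum up to sign. The $\zeta^x$ with $x\neq0$ are linearly independent over $\Q$, so $c=\pm\chi$, where $\chi$ is the Legendre symbol.

Changing the signs of $\gamma$ and $y_\infty$ if necessary, we get $c=\chi$ and $H_{\infty,x}=1$, whence $H_{x,\infty}=\chi(-1)$. Identify $\chi(\lambda)e_x$ with $\lambda(x,1)\in X_1$ and $\chi(\lambda)e_\infty$ with $\lambda(1,0)$. The bilinear form with matrix $H$ becomes $\chi(\pair vw)$, and $G$ multiplies it by $\omega$. By proposition \ref{rigid}, $G$ acts through a representation $\rho_1$ with values in $\GL_2(\F_\ell)/S_1$, and $\chi\circ\det\rho_1=\omega$.

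The preimage of $\rho_1(G)$ in $\GL_2(\F_\ell)$ contains an element of order $\ell$ and is transitive on lines. It thus contains all transvections, hence $\SL_2(\F_\ell)$. Since $\omega\neq1$, the representation $\rho_1$ is surjective.
\end{proof}

\step{Step 2: Going up one level}

\begin{lem}\label{lift}
Let $1\leqslant i<r$. Suppose that $Z_i=X_i$ and that $G$ acts on it through a surjection $\rho_i\colon G\to\GL_2(\F_\ell)/S_i$. Suppose also that $\theta(\sigma,z)=\theta(\sigma,z')$ whenever $\sigma$ fixes $L_i$ and $z,z'$ are apart. Then either
\begin{enumerate}[label=(\alph*)]
\item $K_{i+1}=K_i(\sqrt a)$ for some $a\in K$, or
\item there is a bijection $Z_{i+1}\simeq X_{i+1}$ above $X_i$ under which $G$ acts through a surjection $\rho_{i+1}\colon G\to\GL_2(\F_\ell)/S_{i+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\iota$ be the involution of $Z_{i+1}$ that exchanges the two points of each fibre over $Z_i$. It commutes with $G$. Any two points of $Z_i$ are apart from a common third one, so an element of $G$ that fixes $L_i$ acts on $Z_{i+1}$ as $1$ or $\iota$. The permutation group $\Gamma$ generated by $G$ and $\iota$ is therefore a central extension of $\GL_2(\F_\ell)/S_i$ by $\langle\iota\rangle$.

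The group $\SL_2(\F_\ell)$ is perfect and has trivial Schur multiplier \cite[theorem 7.1.1]{Kar}. Its natural map to $\GL_2(\F_\ell)/S_i$ thus has a unique lift $s\colon\SL_2(\F_\ell)\to\Gamma$. The image $\Sigma$ of $s$ is the derived subgroup of the normal subgroup $\Sigma\langle\iota\rangle$, so it is normal in $\Gamma$. The stabiliser of $(1,0)\in X_i$ in $\SL_2(\F_\ell)$ is $\F_\ell\rtimes S_i$, and it acts on the two points above $(1,0)$.

If this action is trivial, then $\Sigma$ has two orbits on $Z_{i+1}$, each in bijection with $Z_i$, and $G$ permutes them. So $Z_{i+1}$ is the product of $Z_i$ by a $G$-set with two elements, which is (a).

Otherwise, its kernel is the only subgroup of index $2$, namely $\F_\ell\rtimes S_{i+1}$. We may then identify $Z_{i+1}$ with $X_{i+1}$ as an $\SL_2(\F_\ell)$-set above $X_i$. Let $\sigma\in G$, and let $g\in\GL_2(\F_\ell)$ lift $\rho_i(\sigma)$. The permutation $h=g^{-1}\sigma$ of $X_{i+1}$ normalises $\Sigma$ and is trivial on $X_i$, so $hsh^{-1}=s$ by uniqueness of the lift. As $\Sigma$ is transitive, $h$ is $1$ or $\iota$. But $\iota$ is the multiplication by a scalar in $S_i-S_{i+1}$, so $\sigma$ acts as an element of $\GL_2(\F_\ell)/S_{i+1}$. Finally, the image of $G$ contains the derived subgroup of $\Gamma$, hence $\Sigma$, and it contains an element of nonsquare determinant. This gives (b).
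\end{proof}

\step{Step 3: The induction}

Assume \ref{B1} and \ref{B2}. Lemma \ref{base} provides $\rho_1$. Suppose that we have constructed $\rho_i$ for some $1\leqslant i<r$. Then $G$ is transitive on the couples of points of $Z_i$ that are apart, so \ref{B2} holds for all of them. If $\sigma$ fixes $L_i$, the sign $\theta(\sigma,z)\theta(\sigma,z')$ is thus the same for all these couples, since it records whether $\sigma$ fixes $\kappa_{i+1}$. Multiplying over the sides of a triangle shows that its cube is $1$, so it equals $1$.

Lemma \ref{lift} therefore applies. In case (a), the product $z(\delta_i)z'(\delta_i)$ would be a square in $M$, contrary to \ref{B2}. So we obtain $\rho_{i+1}$, and eventually $\rho=\rho_r$. We have also shown that $\kappa_{i+1}\subseteq L_i$. Together with lemma \ref{base} for $r=1$, this gives $\kappa_r\subseteq L_r$. Since the abelianisation of $\GL_2(\F_\ell)/S_r$ has order $2^r$, the field cut out by $\det\rho$ is $\kappa_r$. This proves theorem \ref{tower}.\qed

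\bigskip

We now return to the setting of \cite{M2}, where $K=\Q$, $\kappa_r\subseteq\Q(\mu_\ell)$ and $K_i=\Q(\delta_i)$. The three assertions used there say the following.
\begin{enumerate}[label=(A\arabic*)]
\item The cyclic subfields of $L_r$ of degree dividing $2^{r+1}$ ramify only at $\ell$, and so are among the $\kappa_j$.
\item If $\xi=z(\delta_i)/z'(\delta_i)$ with $z\neq z'$, then for some $j\leqslant i$ the field $\kappa_{j+1}$ lies in $\Q(\sqrt\xi)$ but not in $\Q(\xi)$.
\item For each $i<r$, the splitting of some prime shows that $L_{i+1}\neq L_i$.
\end{enumerate}
Theorem 7 of \cite{M2} assumes in addition that $\Gal(L_0/\Q)=\PGL_2(\F_\ell)$ and that $\kappa_{i+1}\subset L_i$ for $2\leqslant i<r$.

\begin{cor}\label{mascot}
Assume \ref{B1}, \textup{(A1)}, \textup{(A3)}, and \textup{(A2)} for the $z,z'$ that are apart. Then part (ii) of theorem \ref{tower} holds, whatever the value of $r$.
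\end{cor}

\begin{proof}
Assertion (A2) gives $\Q(\sqrt\xi)=\kappa_{j+1}(\xi)$. For $i=0$, this is the equality in \ref{B2}. The group $\Gal(\overline\Q/\kappa_1)$ is normal in the $2$-transitive group $G$ and contains an $\ell$-cycle, so it is $2$-transitive too. Hence $\kappa_1\not\subset M$, and lemma \ref{base} applies.

Given $\rho_i$ with $1\leqslant i<r$, its determinant cuts out a cyclic field of degree $2^{i+1}$, which is $\kappa_{i+1}$ by (A1). So $\sqrt\xi\in L_i$, and lemma \ref{lift} applies. In case (a), we would have $\Q(\sqrt a)=\kappa_1\subset L_i$ by (A1), which contradicts (A3). We thus obtain $\rho_r$, whose determinant cuts out $\kappa_r$ by (A1).
\end{proof}

\begin{rk}
Assertion (A2) should indeed be restricted to the points that are apart. If (ii) holds and $z\neq z'$ are collinear, then $\xi$ is a square in $z(K_i)$, and this field does not contain $\kappa_1$.
\end{rk}

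\subsection{A certification algorithm}\label{sectalgo}

We go back to arbitrary $q$ and $S$. Let $F\in K[x]$ be a separable polynomial with a proposed indexation $(z_v)_{v\in X}$ of its roots. We encode the expected determinant by a separable polynomial $D\in K[x]$ of degree $m$, with nonzero roots $(\eta_c)_{c\in C}$, and we set $\eta_0=0$. For a modular form, $D$ is obtained beforehand from a cyclotomic field. The condition to be tested is:
\begin{equation}\label{P}\tag{P}
\text{the map }(z_v,z_w)\longmapsto\eta_{\pair vw}\text{ commutes with }G.
\end{equation}
As in \cite{Bru}, this says that a pairing is an element of a tensor product of two algebras. Here the tensor product has dimension $d^2$, which is only $4(\ell+1)^2$ when $q=\ell$ and $m=2$.

\begin{thm}\label{algo}
\begin{enumerate}[label=(\roman*)]
\item Condition \eqref{P} holds if and only if there is a morphism $\rho\colon G\to\GamL_2(\F_q)/S$ such that, writing $\rho(\sigma)=g\tau$ with $g$ linear and $\tau\in\operatorname{Aut}(\F_q)$,
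\[ \sigma(z_v)=z_{\rho(\sigma)v}\quad\text{and}\quad\sigma(\eta_c)=\eta_{\det(g)\tau(c)}. \]
\item Suppose that $K=\Q$, that $F$ and $D$ are monic in $\Z[x]$, and that the integer $R\geqslant2$ bounds their complex roots. Suppose that the indexed roots are given in $\F_{p^a}$, where $F(x)$ and $xD(x)$ are squarefree modulo the prime $p$. Then \eqref{P} can be decided deterministically in
\[ \widetilde O\big(ad^2(d\log R+\log p)\big) \]
bit operations.
\end{enumerate}
\end{thm}

For prime $q$, part (i) says exactly that $F$ affords a representation with values in $\GL_2(\F_q)/S$ and with the prescribed determinant. It follows at once from proposition \ref{rigid} and the identity $\pair{g\tau v}{g\tau w}=\det(g)\tau(\pair vw)$.

In part (ii), we regard the roots as elements of the unramified extension $\mathcal O$ of $\Z_p$ with residue field $\F_{p^a}$. Let $F_v(x)=F(x)/(x-z_v)$, let $J=\lceil\log_2(m+1)\rceil$, and let $k$ be minimal such that $p^k>(2R)^{11d}$. The algorithm is as follows.
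\begin{enumerate}
\item Lift the roots to $\mathcal O/p^k$.
\item For $0\leqslant j\leqslant J$, compute modulo $p^k$ the polynomial
\[ W_j(x,y)=\sum_{v,w\in X}\eta_{\pair vw}^{2^j}F_v(x)F_w(y). \]
\item Accept if and only if each $W_j$ is congruent modulo $p^k$ to a polynomial $\widetilde W_j\in\Z[x,y]$ of norm at most $(2R)^{3d}$.
\end{enumerate}

To justify it we use the absolute logarithmic Weil height $h$. Recall that $h(\alpha^n)=|n|h(\alpha)$, and that
\begin{equation}\label{height}
h\big(P(\alpha_1,\dots,\alpha_s)\big)\leqslant\log\|P\|+\sum_i\deg_{x_i}(P)\,h(\alpha_i)
\end{equation}
for nonzero $P\in\Z[x_1,\dots,x_s]$. If the conjugates of two algebraic integers are bounded by $T\geqslant1$, then these integers and their quotient have height at most $\log T$. The height of an element of an \'etale $\Q$-algebra will mean the largest height of its components.

\begin{lem}\label{liouville}
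Let $\alpha$ be an element of an \'etale $\Q$-algebra, all of whose images in $\overline\Q_p$ are divisible by $p^k$. If $h(\alpha)<k\log p$, then $\alpha=0$.
\end{lem}

\begin{proof}
For a nonzero component $\beta$, the places above $p$ would contribute at least $k\log p$ to $h(1/\beta)=h(\beta)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{algo}(ii)]
If \eqref{P} holds, then $W_j\in\Z[x,y]$. As $2^J\leqslant2m\leqslant d$ and $d\geqslant10$, we have $\|W_j\|\leqslant d^2R^{2m}(2R)^{2d}\leqslant(2R)^{3d}$, so the algorithm accepts.

Conversely, suppose that it accepts. We work in $\Q[x,y]/(F(x),F(y))$, and we set $E=F'(x)F'(y)$. The complex values of $E$ and of the $\widetilde W_j$ are bounded by $T=(2R)^{5d}$. Their $p$-adic values satisfy
\[ \widetilde W_j(z_v,z_w)\equiv\eta_{\pair vw}^{2^j}E(z_v,z_w)\bmod p^k, \]
and $E(z_v,z_w)$ is a unit. Since $2T^2<p^k$, lemma \ref{liouville} shows that $\widetilde W_j^2=E\widetilde W_{j+1}$ for $j<J$. Hence $\Theta=\widetilde W_0/E$ satisfies $\Theta^{2^J}=\widetilde W_J/E$, so $h(\Theta)\leqslant2^{-J}\log T$. By \eqref{height},
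\[ h\big(\Theta D(\Theta)\big)\leqslant m\log(2R)+\log T<k\log p, \]
and the lemma gives $\Theta D(\Theta)=0$. Thus $\Theta(z_v,z_w)$ is a root of $xD(x)$ which is congruent to $\eta_{\pair vw}$, and so is equal to it. As $\Theta$ has rational coefficients, \eqref{P} follows.

The lifting takes $O(d^2\log 2k)$ operations in $\mathcal O/p^k$. Each $W_j$ is obtained by $2d$ univariate interpolations, first in $y$ and then in $x$, and so takes $\widetilde O(d^2)$ operations. This gives the stated cost.
\end{proof}

\begin{rk}\label{semilinear}
When $q$ is not prime, it remains to check that the character $\tau\colon G\to\operatorname{Aut}(\F_q)$ is trivial. This is automatic if $G$ permutes the $\eta_c$ by translations and $\operatorname{Aut}(\F_q)$ acts faithfully on $C$, for instance if $S=1$. In general, $\tau$ is a Dirichlet character whose conductor is bounded in terms of its order and of the ramified primes, so it suffices to evaluate it at finitely many good primes. Modulo such a prime, $\Theta$ gives the pairing on the roots. By proposition \ref{rigid}, any indexation compatible with it is correct up to $\GamL_2(\F_q)/S$, and so reveals the value of $\tau$ on the Frobenius. This check is not included in our complexity bounds.
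\end{rk}

\subsection{Certification in almost linear time}

The polynomial $W_0$ is about $d$ times larger than $F$, because powers of one root form a very skewed basis. We will replace them by monomials of low degree in several small generators, as in Couveignes's small models of number fields \cite{Cou}.

\begin{thm}\label{linear}
For every $\varepsilon>0$, there is a deterministic algorithm with the following properties. Its input consists of $q$, $S$, a monic $F\in\Z[x]$ of degree $d$, a bound $R\geqslant2$ for its complex roots, and a certificate, which includes an indexation of the roots by $X$.
\begin{enumerate}[label=(\roman*)]
\item If it accepts, then Galois acts on the indexed roots through $\GamL_2(\F_q)/S$.
\item If the Galois group of $F$ is $\GL_2(\F_q)/S$ acting on $X$, then some certificate is read and accepted in
\[ O_\varepsilon\Big(\big(d^2\log(R\Delta)\big)^{1+\varepsilon}\Big) \]
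bit operations, where $\Delta$ is the root discriminant of $\Q[x]/F(x)$.
\end{enumerate}
\end{thm}

We fix a large integer $t$, on which the implied constants may depend. We set $n=\lceil d^{1/t}\rceil$, $J=\lceil\log_2d\rceil$, $A=\Q[x]/F(x)$ and $\Lambda=\log(dR\Delta)$.

\step{Step 1: The certificate}

A certificate consists of the following data, where $1\leqslant i\leqslant t$.
\begin{itemize}
\item A prime $p>4tnd$, an element $g\in\GL_2(\F_q)/S$ of order $a$, and distinct roots $(\bar z_v)_{v\in X}$ of $F$ in $\F_{p^a}$ such that $\bar z_v^{\,p}=\bar z_{gv}$.
\item Polynomials $U_{i,0},\dots,U_{i,J}\in\Z[x]$ of degree less than $d$. We set $u_i=U_{i,0}/F'\in A$.
\item Integer polynomials $P_i,Q_i$ in $2t$ variables, of partial degrees less than $n$. We view them in $A\otimes A$ by substituting the $u_j\otimes1$ and the $1\otimes u_j$.
\item Integer polynomials $E_i$ in $t$ variables, of partial degrees less than $2n$.
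\end{itemize}
Write $\Theta=(P_1/Q_1,\dots,P_t/Q_t)$. The algorithm checks that the first item is as described, and then performs three tests.
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} $U_{i,j}^2=F'U_{i,j+1}$ in $A$, for all $i$ and all $j<J$.
\item\label{V2} The elements $\alpha_i=P_1(Q_1\cdots Q_t)^{2n}E_i(\Theta)$, which are polynomials in the $P_j$ and $Q_j$, vanish in $A\otimes A$.
\item\label{V3} Whenever $v,w$ are apart, $P_1Q_1\cdots Q_t$ is nonzero at $(\bar z_v,\bar z_w)$, and the value of $\Theta$ there is a point $\xi_c$ that depends only on $c=\pair vw$. The points $\xi_c$ are distinct, and the Jacobian matrix of $(E_1,\dots,E_t)$ is invertible at each of them.
\end{enumerate}
The identities \ref{V1} and \ref{V2} are tested modulo a power of $p$ large enough for lemma \ref{liouville} to apply. The necessary height bounds are computed from the input. Namely, $R$ and the norms of the polynomials give a bound $T$ for the complex values of $F'$ and of the $U_{i,j}$, which suffices for \ref{V1}. Then \ref{V1} shows that $h(u_i)\leqslant2^{-J}\log T$, and \eqref{height} bounds $h(\alpha_i)$.

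Suppose that the tests succeed, and lift the roots to $z_v\in\mathcal O$. If $v,w$ are apart, then $\Theta(z_v,z_w)\in\mathcal O^t$ is a common zero of the $E_i$ which reduces to $\xi_{\pair vw}$. Such a zero is unique by Hensel's lemma. So $\Theta(z_v,z_w)$ and $\pair vw$ determine each other. As $\Theta$ is defined over $\Q$, every element of the Galois group satisfies the hypothesis of proposition \ref{rigid}. This proves (i).

\step{Step 2: Small generators and small relations}

The first lemma follows the argument of \cite[section 3]{Cou}, and the second is a form of Siegel's lemma.

\begin{lem}\label{generators}
Let $M$ be a number field of degree $\nu$, with $2\leqslant\nu\leqslant d$, and of root discriminant at most $\Delta^2$. It contains integers $u_1\neq0,u_2,\dots,u_t$, with conjugates bounded by $e^{O(\Lambda)}$, whose monomials of partial degrees less than $n$ span $M$ over $\Q$.
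\end{lem}

\begin{proof}
By \cite[proposition 1]{Cou}, a number field has a $\Q$-basis of integers whose conjugates are bounded by the square of its root discriminant. Write the $u_i$ on such a basis, with unknown coordinates. If $z$ is a primitive element and $u_i=z^{n^{i-1}}$, then $\nu$ of the monomials, including $u_1$, are $1,z,\dots,z^{\nu-1}$. The determinant of these $\nu$ monomials is thus a nonzero polynomial in the coordinates, of degree at most $\nu tn$. It is therefore nonzero at some point with integer coordinates in $[0,\nu tn]$.
\end{proof}

\begin{lem}\label{siegel}
Let $T,c\geqslant1$ be integers. Let $b_1,\dots,b_s$ be integral elements of an \'etale $\Q$-algebra of dimension $\nu$, with complex images bounded by $T$. The relations $\sum x_jb_j=0$ with integer coefficients $|x_j|\leqslant(3sT)^c$ span a space of dimension at least $s-\nu-\nu/c$.
\end{lem}

\begin{proof}
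Let $L=(3sT)^c$. A nonzero integral element has a complex image of modulus at least $1$. By comparing volumes, at most $(2sLT+1)^\nu\leqslant(3sLT)^\nu$ integral elements have all their images bounded by $sLT$. So the map $x\mapsto\sum x_jb_j$ on $\{0,\dots,L-1\}^s$ has a fibre with at least $L^{s-\nu-\nu/c}$ points. But an affine subspace of dimension $e$ meets this box in at most $L^e$ points.
\end{proof}

\step{Step 3: A short certificate exists}

Assume the hypothesis of (ii). Then $A$ is a field, and $A\otimes A=B\times B'$, where the field $B$ corresponds to the couples that are apart, and $\dim B'=dm<d^2/2$. The determinant modulo $S$ cuts out a field $\kappa\subset B$ with Galois group $C$. As $B$ is a compositum of two conjugates of $A$, its root discriminant is at most $\Delta^2$, and so is that of $\kappa$.

Apply lemma \ref{generators} to get $u_1,\dots,u_t\in A$ and $\eta=(\eta^{(1)},\dots,\eta^{(t)})\in\kappa^t$. Denote the conjugates of $\eta$ by $\eta_c$, $c\in C$. The polynomials
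\[ U_{i,j}(x)=\sum_vu_i(z_v)^{2^j}F_v(x) \]
lie in $\Z[x]$, have norm $e^{O(d\Lambda)}$, and satisfy \ref{V1}.

The function equal to $\eta^{(i)}_{\pair vw}$ when $v,w$ are apart, and to $0$ otherwise, is Galois-equivariant. It thus defines an integral element $\Theta_i\in A\otimes A$. Take a basis of $A\otimes A$ made of $d^2$ monomials of partial degrees less than $n$. The relations between these monomials and their products by $\Theta_i$ are the equations $P=\Theta_iQ$, and they are parametrised by $Q\in A\otimes A$. By lemma \ref{siegel} with $c=2$, those of norm $e^{O(n\Lambda)}$ span a space of dimension at least $d^2/2>\dim B'$. One of them, say $P_i=\Theta_iQ_i$, therefore has $Q_i\neq0$ in $B$.

Next, consider the map
\[ E\longmapsto\big(E(\eta),\partial_1E(\eta),\dots,\partial_tE(\eta)\big)\in\kappa^{t+1} \]
on rational polynomials of partial degrees less than $2n$. It is surjective. Indeed, over $\overline\Q$ there are polynomials $e_c$ of partial degrees less than $n$ which take the value $1$ at $\eta_c$ and $0$ at the other conjugates. The products of $e_c^2$ by affine functions have arbitrary value and gradient at $\eta_c$, and vanish to order $2$ at the other conjugates.

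Choose $(t+1)m$ monomials whose images form a basis of $\kappa^{t+1}$. Forget the coordinate $\partial_i$, and apply lemma \ref{siegel} in $\kappa^t$ with $c=2t$. As $(t+1)m-tm-m/2>0$, we get a nonzero combination $E_i$ of these monomials, of norm $e^{O(n\Lambda)}$, such that $E_i(\eta)=0$ and $\partial_jE_i(\eta)=0$ for $j\neq i$. Necessarily $\partial_iE_i(\eta)\neq0$. Now \ref{V2} holds in $B$ because $E_i(\eta)=0$, and in $B'$ because $P_1=0$ there.

Finally, take a prime $p>4tnd$ that divides none of the following nonzero integers: the discriminant of $F$, the discriminant of a basis of $\kappa$ made of monomials in $\eta$ of partial degrees less than $n$, the norm from $B$ to $\Q$ of $P_1Q_1\cdots Q_t$, and the norms from $\kappa$ to $\Q$ of the $\partial_iE_i(\eta)$. Their product has $(d\Lambda)^{O(1)}$ digits, so we can have $p\leqslant(d\Lambda)^{O(1)}$. Let $g$ be a Frobenius element at $p$. Then \ref{V3} holds.

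\step{Step 4: The cost of the verification}

We use two deterministic algorithms of Kedlaya and Umans \cite{KU}. For fixed $s$ and $\varepsilon$, a polynomial over $\Z/p^k\Z$ in $s$ variables and of partial degrees less than $b$ can be evaluated at $\nu$ points in $O\big(((b^s+\nu)k\log p)^{1+\varepsilon}\big)$ bit operations. Modular composition in degree $a$ over $\F_p$ takes $O\big((a\log p)^{1+\varepsilon}\big)$ bit operations.

Consider the certificate of step 3. Powers of $\log p$ are negligible. We first claim that $a\leqslant d$ and that $g$ has at most $3d/a$ orbits on $X$. This is clear if $g$ is scalar. Otherwise, a point $v$ that is not an eigenvector has an orbit of length $a$, since a power of $g$ that multiplies $v$ by a scalar does the same to $gv$. If there are two eigenlines, they carry $2m$ points, and $a\leqslant q-1$. If there is only one, with eigenvalue of order $b$ in $C$, it carries $m/b$ orbits, and $a\leqslant qb$. The claim follows.

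The first item of the certificate, including the validity of the model of $\F_{p^a}$, can thus be checked in time $\widetilde O(d^2\Lambda)$. So can \ref{V1}, as $\log T=O(d\Lambda)$. The bounds found by the algorithm are then $h(u_i)=O(\Lambda)$ and $h(\alpha_i)=O(n^2\Lambda)$. Hence \ref{V2} is tested in the ring
\[ (\Z/p^k\Z)[x,y]/(F(x),F(y)),\qquad k\log p=O(n^2\Lambda). \]

We need to substitute $2t$ elements of this ring into a polynomial of partial degrees at most $2n$. Represent them by polynomials of partial degrees less than $d$, and evaluate these on the grid $\{0,\dots,4tnd-1\}^2$. Apply the first algorithm of \cite{KU} to the resulting points, interpolate (this is possible as $p>4tnd$), and reduce modulo $F(x)$ and $F(y)$. Since $n^{2t}=O(d^2)$, the cost is $O\big((n^4d^2\Lambda)^{1+\varepsilon}\big)$. A bounded number of such substitutions yields the $P_i$, the $Q_i$, the $\alpha_i$, and the $(Q_1\cdots Q_t)^{2n}\partial_jE_i(\Theta)$.

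For \ref{V3}, we reduce these elements modulo $p$. The value at $(\bar z_{gv},\bar z_{gw})$ is the $p$-th power of the value at $(\bar z_v,\bar z_w)$. It is thus enough to treat one $v$ in each orbit of $g$, and to check that $\xi_c^p=\xi_{c\det g}$ coordinatewise. To specialise a polynomial $P(x,y)$ at $x=\bar z_v$ for all these $v$, reduce its $d$ coefficients in $\F_p[x]$ modulo the minimal polynomials of the $\bar z_v$, which takes $\widetilde O(d^2)$ operations in $\F_p$. Then perform at most $3d^2/a$ modular compositions in degree $a$. Evaluating the resulting polynomials in $y$ at all the $\bar z_w$ takes $\widetilde O(d^2/a)$ operations in $\F_{p^a}$.

The total cost is therefore $O\big((n^4d^2\Lambda)^{1+\varepsilon}\big)$. As $n^4=O(d^{4/t})$, taking $t$ large and then renaming $\varepsilon$ proves theorem \ref{linear}.\qed

\section{Application}\label{appl}

Take $q=\ell$ and $S=S_r$, as in \cite{M2}. The table below compares the degree of the resolvent that is no longer needed with the sizes of the objects that replace it.

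\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\ell$ & $r$ & Resolvent & Largest $M$ in \ref{B2} & Arrays in theorem \ref{algo}\\
\hline
29 & 2 & 27405 & 3480 & 4 of size $120\times120$\\
31 & 1 & 35960 & 992 & 3 of size $64\times64$\\
41 & 3 & 111930 & 27552 & 5 of size $336\times336$\\
\hline
\end{tabular}
\end{center}

The length of the coefficients of a resolvent grows in proportion to its degree, whereas the entries of our arrays have about $11d\log_2(2R)$ bits at a split prime. Keeping a single factor of the resolvent, as in \cite{FK}, does not close this gap. Every factor has degree at least $(\ell^3-\ell)/12$, and so fills about $\ell^6\log R$ bits.

The field cut out by $\rho_{f,\mathfrak l}$ is unramified outside $\ell N$. By the usual bound on the different, the root discriminants of its subfields are at most $\ell N\cdot\#\GL_2(\F_q)$. So, when $\rho_{f,\mathfrak l}$ is surjective modulo $S$, theorem \ref{linear} applies with $\log\Delta=O(\log qN)$, for any weight and nebentypus. For instance, if $N=1$ and $q=\ell\equiv3\bmod4$, the Galois action on the roots of a correct polynomial of degree $2(\ell+1)$ has a certificate that can be checked in $O_\varepsilon\big((\ell^2\log R)^{1+\varepsilon}\big)$ bit operations.

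Once the action is certified, one identifies the representation with $\rho_{f,\mathfrak l}$ as in \cite[sections 3.3.2 and 3.7]{M2} or \cite[section 4]{M3}; we have not changed that step. The comparisons above are operation counts, as we have not implemented the algorithms. Theorem \ref{linear} bounds the time needed to check a certificate and not the time needed to find one, so we expect theorem \ref{algo} to be the method of choice in practice.

\end{document}
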